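\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\uk}{\underline{\Bbbk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dP}{\partial\mathcal{P}}
\newcommand{\dC}{\partial\mathcal{C}}
\newcommand{\UP}{\mathsf{U}_{\mathcal{P}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Lie}{\mathsf{Lie}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the PBW criterion for enveloping algebras over a Koszul operad}
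\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Khoroshkin, associative universal enveloping algebras over a Koszul operad $\mathcal{P}$ have the PBW property exactly when the derivative of $\mathcal{P}^!$ is a Koszul twisted associative algebra generated in weight one. We prove this with a single complex, the derivative of the Koszul complex of $\mathcal{P}$. One implication holds because a free resolution of a free module splits, and the other is a count of dimensions. The count also shows that the PBW property is equivalent to an inequality of Hilbert series.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An algebra $V$ over a symmetric operad $\calP$ has an associative universal enveloping algebra $\UP(V)$, whose left modules are the operadic $V$-modules (\cite[\S1.6]{GK}). For a Lie algebra $\mathfrak g$ one gets the usual $U(\mathfrak g)$. The Poincar\'e--Birkhoff--Witt theorem identifies $\gr U(\mathfrak g)$ with the enveloping algebra of the abelian Lie algebra on the same vector space. Accordingly, $\UP$ is said to have the \emph{PBW property} if there is a natural isomorphism of algebras
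\[
\gr\UP(V)\simeq\UP(V_0),
\]
where $V_0$ is the space $V$ with zero operations. Some Koszul operads have this property and some do not.

Marking one input in every operation of $\calP$ gives a collection $\dP$, the \emph{derivative} of $\calP$. Composition at the marked input makes it a twisted associative algebra. Let $A$ be its quotient by all nontrivial compositions at the unmarked inputs, so that $\UP(V_0)=A(V)$. Write $f_M(t,q)$ for the Hilbert series of a collection $M$, with $t$ counting arity and $q$ counting weight. In answer to a question of V.\,Hinich, A.\,Khoroshkin \cite[Theorem~4.1]{Kh} proved that the first two of the following conditions are equivalent. We give a short proof, which passes through the third.

\begin{theorem*}[Theorem~\ref{thm::main}]
For a Koszul operad $\calP$ with generators $E$ the following are equivalent:
\begin{enumerate}
\item $\UP$ has the PBW property;
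\item $\dP^!$ is a Koszul twisted associative algebra generated by $\partial E^\vee$;
\item $f_A(t,q)\leqslant f_{\dP^!}(t,-q)^{-1}$ coefficientwise.
\end{enumerate}
\end{theorem*}

The proof in \cite{Kh} passes to a two-colored operad and compares its bar-cobar resolution with that of $\calP$. This yields a resolution of $\dP$ generated by the cobar construction of a twisted coalgebra. A spectral sequence and the freeness theorem of V.\,Dotsenko and P.\,Tamaroff \cite{DT} finish the argument. We know of no other proof of the criterion. Among related later works, \cite{KT} treats derived enveloping algebras, \cite{DZ} characterizes the PBW property by Gr\"obner bases when all generators have the same arity, and \cite{Kh26} relates the Koszulness of twisted algebras and of dioperads through filtrations of (co)bar complexes.

Our starting point is that \emph{the derivative of the trivial right $\calP$-module is free}. The derivative $L$ of the Koszul complex of $\calP$ is therefore a resolution of a free module. If PBW holds, the terms of $L$ are free as well, so $L$ splits and its complex of indecomposables is acyclic. That complex is dual to the Koszul complex of $\dP^!$. Conversely, if $\dP^!$ is Koszul, the Euler characteristics of these two complexes show that $A\circ\calP$ and its quotient $\dP$ have the same dimensions. Hence $\dP$ is free, which gives PBW. No colored operads, (co)bar constructions, derived functors or spectral sequences are needed. From Koszul duality we use only the definitions of the two Koszul complexes.

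Several ingredients are taken from earlier work. The complex of indecomposables of $L$ appears in \cite[\S4.1]{Kh}, after the criterion has been proved and under its hypotheses. Equality in (3) is derived from PBW in \cite[\S4.2]{Kh}. What is new here is that these two consequences can be turned into a proof of the criterion, and that (3) is sufficient. The description of $\UP$ by the right module $\dP$ is in B.\,Fresse's book \cite{Fr}. Lemma~\ref{lem::free} is the case we need of the principle of \cite{DT} (see also \cite[Theorem~2.4]{Kh}). We prove it in full, using their idea of testing on free algebras.

\subsection{Structure of the paper}
In \S\ref{sec::U} we define the PBW property and relate it to the freeness of $\dP$. In \S\ref{sec::K} we recall the two Koszul complexes and compare them. The theorem is proved in \S\ref{sec::main}, and \S\ref{sec::ex} shows how to use condition (3).

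\section*{Notation}

The field $\kk$ has characteristic zero. A \emph{collection} $M$ assigns a vector space $M(I)$ to each finite set $I$, possibly empty, functorially in bijections. Its Schur functor is $M(V)=\bigoplus_{n\geqslant0}M(n)\otimes_{\mathbb S_n}V^{\otimes n}$. We use the standard operations on species (\cite{BLL}):
\begin{gather*}
\partial M(I)=M(I\sqcup\{\star\}),\qquad
(M\diamond N)(I)=\bigoplus_{I=I'\sqcup I''}M(I')\otimes N(I''),\\
(M\circ N)(I)=\bigoplus_{\pi}M(\pi)\otimes\bigotimes_{J\in\pi}N(J).
\end{gather*}
In the last formula $N(0)=0$ and $\pi$ runs over the partitions of $I$. The unit $\one$ of $\diamond$ is $\kk$ in arity $0$, and the unit $\uk$ of $\circ$ is $\kk$ in arity $1$. A \emph{twisted associative algebra} is a monoid for $\diamond$.

Collections are graded by weight, $M=\bigoplus_{w\geqslant0}M_w$, and $M^\vee$ is the dual taken in each arity and weight. The Hilbert series $f_M(t,q)=\sum_{n,w}\dim M_w(n)\,q^wt^n/n!$ satisfies
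\[
f_{M\diamond N}=f_Mf_N,\qquad f_{M\circ N}(t,q)=f_M(f_N(t,q),q).
\]

Throughout, $\calP=\calF(E)/(R)$ is a quadratic operad with $E$ in weight one. As in \cite[\S4.1]{Kh}, it has no homological grading. The generators may have any arities $n\geqslant1$. As usual when one forms $\calP^!$, each $E(n)$ is finite-dimensional, and then so is each $\calP_w(n)$. Remark~\ref{rem::infinite} removes this assumption.

Right $\calP$-modules form an abelian category. The free modules $X\circ\calP$ are projective by Maschke's theorem. The collection of \emph{indecomposables} $\overline M$ of a right module $M$ is its quotient by the span of all $m\circ_ip$ with $p\in\calP$ of positive weight. The $\diamond$-product of right modules is a right module, and directly from the definitions
\begin{equation}\label{eq::rules}
(X\circ\calP)\diamond(Y\circ\calP)=(X\diamond Y)\circ\calP,\qquad
\overline{X\circ\calP}=X,\qquad
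\overline{M\diamond N}=\overline M\diamond\overline N.
\end{equation}

\section{Universal enveloping algebras and the PBW property}\label{sec::U}

\subsection{Definitions}
The collection $\dP$ is a twisted associative algebra with product $m\cdot m'=m\circ_\star m'$. It is also a right $\calP$-module under composition at the unmarked inputs. The \emph{universal enveloping algebra} of a $\calP$-algebra $V$ is
\[
\UP(V):=\dP\circ_\calP V,
\]
that is, the quotient of the associative algebra $\dP(V)$ by the relations
\[
(m\circ_ip)(\dots,v_1,\dots,v_r,\dots)=m(\dots,p(v_1,\dots,v_r),\dots),\qquad m\in\dP,\ p\in\calP(r).
\]
The decomposable elements form a two-sided ideal of $\dP$. Hence
\[
A:=\overline{\dP}
\]
is a twisted associative algebra, and $\UP(V_0)=A(V)$.

The algebra $\UP(V)$ is generated by the elements $e(\mathbf v)$, where $e\in\partial E$ and $\mathbf v$ is a tuple of vectors. Let $F_k$ be the span of products of at most $k$ generators. Equivalently, $F_k$ is spanned by the $m(\mathbf v)$ with $m\in\dP$ of weight at most $k$. Indeed, a tree evaluates to a product of generators, one for each vertex on the path from the root to $\star$.

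\begin{definition}
The functor $\UP$ has the \emph{PBW property} if the algebras $\gr\UP(V)=\bigoplus_kF_k/F_{k-1}$ and $\UP(V_0)$ are isomorphic naturally in the $\calP$-algebra $V$.
\end{definition}

\subsection{PBW property and freeness}
Choose a weight-preserving map of collections $\sigma\colon A\to\dP$ that splits the projection $m\mapsto\overline m$. Extend it to a map of right modules
\[
\varphi\colon A\circ\calP\longrightarrow\dP.
\]
For homogeneous $m$, the difference $m-\sigma(\overline m)$ is a sum of elements $m'\circ_ip$ with $m'$ of smaller weight. By induction on the weight, \emph{$\varphi$ is surjective}.

\begin{lemma}\label{lem::free}
\textup{(a)} If $\varphi$ is bijective, then $\UP$ has the PBW property.

\textup{(b)} If $\UP$ has the PBW property, then $\dP$, with its weights forgotten, is a free right $\calP$-module.
\end{lemma}

\begin{proof}
(a) Since $(A\circ\calP)\circ_\calP V=A(V)$, the natural map $A(V)\to\UP(V)$, $a(\mathbf v)\mapsto\sigma(a)(\mathbf v)$, is bijective. For $m$ of weight $k$ we have $m(\mathbf v)\equiv\sigma(\overline m)(\mathbf v)$ modulo $F_{k-1}$. By induction, our map identifies $A_{\leqslant k}(V)$ with $F_k$. The resulting bijection $A(V)\to\gr\UP(V)$ sends $\overline m(\mathbf v)$ to the class of $m(\mathbf v)$, so it is multiplicative.

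(b) Filter $\dP$ by the right submodules generated by the elements of weight at most $k$. For a free algebra $V=\calP(W)$ the PBW isomorphism reads
\[
(\gr\dP)(W)\simeq(A\circ\calP)(W).
\]
Take $W=\kk^I$. The isomorphism commutes with rescaling the free generators, so it restricts to the multilinear parts: $(\gr\dP)(I)\simeq(A\circ\calP)(I)$. It also commutes with the homomorphisms of free algebras that permute the generators or replace one of them by $p(x_1,\dots,x_r)$. Thus $\gr\dP\simeq A\circ\calP$ as right modules. Each quotient of the filtration is now a direct summand of a free module, hence projective. So the filtration splits, and $\dP\simeq\gr\dP$ is free.
\end{proof}

\begin{remark}
If $E(1)=0$, one may prefer to give the generator $e(v_1,\dots,v_n)$ degree $n$. For binary operads this is the same filtration. In general, the proof of Lemma~\ref{lem::free} applies to it with ``arity'' in place of ``weight''. The filtration is used nowhere else in the proof of Theorem~\ref{thm::main}, which therefore holds for both conventions.
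\end{remark}

\section{Twisted associative algebras and Koszul complexes}\label{sec::K}

We call a weight-graded complex \emph{acyclic} if it is exact in every positive weight.

\subsection{Recollection on Koszul twisted algebras}\label{sec::K::alg}
Let $B$ be a weight-graded twisted associative algebra with $B_0=\one$. Put
\[
X=B_1,\qquad S=\ker(X\diamond X\to B_2),\qquad
N_i=\bigcap_{a+b=i-2}X^{\diamond a}\diamond S\diamond X^{\diamond b}\subset X^{\diamond i},
\]
with $N_0=\one$ and $N_1=X$. The \emph{Koszul complex} $K(B)$ is given in weight $w$ by
\begin{equation}\label{eq::KB}
0\to N_w\to B_1\diamond N_{w-1}\to\dots\to B_{w-1}\diamond N_1\to B_w\to0.
\end{equation}
Its differential is the inclusion $N_i\subset X\diamond N_{i-1}$ followed by the product $B\diamond X\to B$. A quadratic algebra is \emph{Koszul} if this complex is acyclic (see \cite{Pr}, and \cite[\S2.1]{Kh26} for twisted algebras).

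One need not assume in advance that $B$ is quadratic. Exactness at the last two terms of \eqref{eq::KB} says that $B_w$ is the cokernel of $B_{w-2}\diamond S\to B_{w-1}\diamond X$. By induction on $w$, this presents $B$ by the generators $X$ and the relations $S$. Thus \emph{$K(B)$ is acyclic if and only if $B$ is a Koszul algebra generated by $B_1$}.

\subsection{Recollection on Koszul operads}\label{sec::K::op}
We follow \cite[\S\S7.2, 7.4]{LV}. Let $\calC$ be the Koszul dual cooperad of $\calP$. Its dual $\calC^\vee$ is the operad with generators $(sE)^\vee$ and relations $(s^2R)^\perp$, where $s$ is the homological shift, and $\calP^!$ is obtained from $\calC^\vee$ by operadic suspension. On derivatives, suspension tensors the component indexed by $I$ with the $I$-th tensor power of an odd line. This is an autoequivalence of collections that respects $\diamond$, so it affects neither Koszulness nor Hilbert series. We may therefore replace $\dP^!$ by
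\[
B:=\partial(\calC^\vee).
\]

The \emph{Koszul complex} $K(\calP)$ is the complex of free right modules
\[
\dots\to\calC_2\circ\calP\to\calC_1\circ\calP\to\calP.
\]
Its differential decomposes $c\in\calC_j$ in all ways as $c'\circ_ie$, with $c'\in\calC_{j-1}$ and $e\in\calC_1=sE$. It then regards $e$ as an element of $\calP$ and composes it with the operations attached to its inputs. The operad $\calP$ is \emph{Koszul} if $K(\calP)$ is acyclic, that is, if it resolves the trivial module $\uk$.

\subsection{The derivative of the Koszul complex}
Consider the complex of right $\calP$-modules $L:=\partial K(\calP)$. In a partition of $I\sqcup\{\star\}$, separate the block containing $\star$ from the others. This gives the chain rule for species, which is an isomorphism of right modules. Together with \eqref{eq::rules} it yields
\begin{equation}\label{eq::chain}
L_j=(\dC_j\circ\calP)\diamond\dP,\qquad\overline{L}_j=\dC_j\diamond A.
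\end{equation}

We suppress the shifts $s$ from now on. Vertices on a path are always listed starting from the root, so odd elements are never permuted and a shift can only change the sign of a whole arrow.

\begin{proposition}\label{prp::dual}
For any quadratic operad $\calP$ we have $A_i^\vee=N_i$, and the weight $w$ part
\[
0\to\dC_w\to\dC_{w-1}\diamond A_1\to\dots\to\dC_1\diamond A_{w-1}\to A_w\to0
\]
of $\overline L$ is dual to the complex \eqref{eq::KB}, up to the signs of the arrows.
\end{proposition}

\begin{proof}
Call a tree with a marked leaf a \emph{comb} if all its vertices lie on the path from the root to $\star$. In $\partial\calF(E)$ the combs span the tensor algebra $T=\bigoplus_i(\partial E)^{\diamond i}$. The other trees are those with a vertex whose inputs are all unmarked leaves, so they span the decomposable elements. Let $\rho\colon\partial\calF(E)\to T$ be the projection. The derivative of the ideal $(R)$ is spanned by trees with one vertex labelled by $R$ and the others by $E$. Such a tree is killed by $\rho$ unless it is a comb $u\cdot r\cdot u'$, with $u,u'\in T$ and $r\in\partial R$. Therefore
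\begin{equation}\label{eq::A}
A=T/(\rho(\partial R)).
\end{equation}

On the dual side $X=(\partial E)^\vee$ and $B_2=(\partial R)^\vee$, and the product $X\diamond X\to B_2$ is the transpose of $\rho\colon\partial R\to\partial E\diamond\partial E$. Hence $S=\rho(\partial R)^\perp$. Taking annihilators in \eqref{eq::A} gives $A_i^\vee=N_i$, and the product $A_1\diamond A_{i-1}\to A_i$ is the transpose of the inclusion $N_i\subset X\diamond N_{i-1}$.

Finally, apply the differential to $c\otimes a\in\dC_j\diamond A_{i-1}$. If the generator $e$ split off from $c$ does not carry the marked input, it ends up at an unmarked input of $c'$, and the term vanishes in $\overline L$. The remaining terms make up the composite
\[
\dC_j\diamond A_{i-1}\longrightarrow\dC_{j-1}\diamond\partial E\diamond A_{i-1}\longrightarrow\dC_{j-1}\diamond A_i.
\]
The first arrow is decomposition at $\star$, which is the transpose of the product $B_{j-1}\diamond X\to B_j$. The second is the product of $A$. So the composite is the transpose of the differential of $K(B)$.
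\end{proof}

\section{Necessary and sufficient conditions for the PBW property}\label{sec::main}

\subsection{The main criterion}
The series $f_{\dP^!}=f_B$ is congruent to $1$ modulo $q$, so we may put
\[
g(t,q):=f_{\dP^!}(t,-q)^{-1}.
\]

\begin{theorem}\label{thm::main}
For a Koszul operad $\calP$ with generators $E$ the following are equivalent:
\begin{enumerate}
\item $\UP$ has the PBW property;
\item $\dP^!$ is a Koszul twisted associative algebra generated by $\partial E^\vee$;
\item $f_A\leqslant g$ coefficientwise.
\end{enumerate}
When these conditions hold, $f_A=g$.
\end{theorem}

\begin{proof}
By \S\ref{sec::K::alg} and Proposition~\ref{prp::dual}, condition (2) says that $\overline L$ is acyclic. Since $\calP$ is Koszul and $\partial$ is exact, we have an exact complex of right modules
\begin{equation}\label{eq::L}
\dots\to L_2\to L_1\to L_0\to\partial\uk\to0.
\end{equation}
Its last term $\partial\uk=\one=\one\circ\calP$ is the free module on one generator of arity zero.

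\smallskip
(1)$\Rightarrow$(2). The module $\dP$ is free by Lemma~\ref{lem::free}(b). By \eqref{eq::chain} and \eqref{eq::rules}, so is every $L_j$. Thus \eqref{eq::L} is an exact complex of projective modules, bounded on the right, and hence contractible. It stays contractible under the additive functor $M\mapsto\overline M$. So $\overline L$ is acyclic.

\smallskip
(2)$\Rightarrow$(3). The Euler characteristic of $\overline L$ gives $f_B(t,-q)f_A(t,q)=1$, that is, $f_A=g$.

\smallskip
(3)$\Rightarrow$(1). The Euler characteristic of \eqref{eq::L} gives $f_B(f_\calP,-q)\,f_{\dP}=1$, by \eqref{eq::chain}. The series $f_\calP$ has nonnegative coefficients, so
\[
f_{A\circ\calP}=f_A(f_\calP,q)\leqslant g(f_\calP,q)=f_{\dP}.
\]
The surjection $\varphi\colon A\circ\calP\to\dP$ is therefore bijective in each arity and weight, and Lemma~\ref{lem::free}(a) applies.
\end{proof}

\subsection{Complements}
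The same complex gives the Koszulness of the enveloping algebras themselves.

\begin{corollary}[{cf.\ \cite[Corollary~4.4]{Kh}}]
Under the conditions of Theorem~\ref{thm::main}, the algebra $\gr\UP(V)$ is Koszul for every $\calP$-algebra $V$.
\end{corollary}

\begin{proof}
Evaluation at $V$ is exact and takes $\diamond$ to $\otimes$. So $\overline L(V)=\dC(V)\otimes A(V)$ is a linear free resolution of the trivial right module over $A(V)\simeq\gr\UP(V)$.
\end{proof}

\begin{remark}\label{rem::infinite}
If some $E(n)$ is infinite-dimensional, condition (2) should be stated for the coalgebra $\dC$, as the acyclicity of its Koszul complex $\overline L$. It is still equivalent to (1). Lemma~\ref{lem::free} and the proof of (1)$\Rightarrow$(2) use no finiteness, and an induction replaces the count.

A weight-preserving map of free modules that is bijective on indecomposables is itself bijective, being triangular with respect to the weight in $\calP$. If it is only injective on indecomposables, its cokernel is free, as one sees by adding a complementary free summand to the source. Now let $\overline L$ be acyclic and $\varphi$ bijective in weights below $w$, and truncate all modules above weight $w$. Then $L_j$ is free for $j\geqslant1$ and zero for $j>w$. Put $Z_j=L_j/dL_{j+1}$. The map $Z_j\to L_{j-1}$ is injective on indecomposables and has cokernel $Z_{j-1}$. Hence $Z_w,\dots,Z_1$ are free in turn. So $\dP=\one\oplus Z_1$ is free, and $\varphi$ is bijective in weight $w$.
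\end{remark}

\section{Examples}\label{sec::ex}

The conclusions below are known (\cite{Kh}). They show that condition (3) can be checked with a spanning set of $A$, with no proof of linear independence. All the operads are binary and Koszul, and their duals can be found in \cite[Chapter~13]{LV}. Weight and arity agree on their derivatives, so we set $q=1$, and $g(t)=1/f'_{\calP^!}(-t)$. By \eqref{eq::A}, the relations of $A$ are obtained by substituting $\star$ for one variable in a defining identity and deleting the monomials in which the other two variables are multiplied together.

\subsection{Lie algebras}
The Jacobi identity says that the generators of $A$ commute, so $f_A=e^t$. The dual operad has series $e^t-1$, so $g=e^t$ and PBW holds.

\subsection{Pre-Lie algebras}
Put $l_x=(x\,\star)$ and $r_x=(\star\,x)$. The identity $(xy)z-x(yz)=(xz)y-x(zy)$ gives
\[
r_zr_y=r_yr_z,\qquad r_zl_x=l_xr_z-l_xl_z.
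\]
So $A$ is spanned by words $l\cdots l\,r\cdots r$ in which the order of the $r$'s is irrelevant, and $f_A\leqslant e^t/(1-t)$. The dual operad has series $te^t$, so $g=e^t/(1-t)$ and PBW holds. Another proof is given in \cite{DF}.

\subsection{Poisson and Leibniz algebras}
In both cases $\dim\calP^!(n)=n!$, so $g=(1+t)^2$. Both operads surject onto $\Lie$. Hence $A$ surjects onto $\overline{\partial\Lie}$, and $A(3)\neq0$. Thus PBW fails for both.

\end{document}
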